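\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title[Codimensions of matrix algebras]{The codimensions of matrix algebras\\ of growing size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}[c]{350pt}
\small
{\sc Abstract.}
We determine the asymptotics of the codimensions of the algebra of $n\times n$ matrices uniformly in $n$, outside a window of width $o(n^2)$ around the degree $n^2/4$. Below the window, the identities are a negligible part of the multilinear polynomials. Above it, the ordinary polynomials span almost all of the space of multilinear trace polynomials. This extends the theorem of Formanek and Regev, which concerns fixed $n$, and the constant $1/4$ is optimal. The proof identifies the limiting spectrum of the frame operator of long cycles in terms of independent Poisson variables.
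\end{minipage}\vspace{15pt}\\

\begin{minipage}[c]{350pt}
\small
{\sc R\'esum\'e.}
Nous d\'eterminons le comportement asymptotique des codimensions de l'alg\`ebre des matrices $n\times n$, uniform\'ement en $n$, hors d'une fen\^etre de largeur $o(n^2)$ autour du degr\'e $n^2/4$. En de\c c\`a, les identit\'es forment une partie n\'egligeable des polyn\^omes multilin\'eaires. Au-del\`a, les polyn\^omes ordinaires engendrent presque tout l'espace des polyn\^omes multilin\'eaires \`a traces. Ceci \'etend le th\'eor\`eme de Formanek et Regev, o\`u $n$ est fix\'e, et la constante $1/4$ est optimale. La preuve d\'ecrit le spectre limite de l'op\'erateur associ\'e aux grands cycles \`a l'aide de variables de Poisson ind\'ependantes.
\end{minipage}
\end{center}

\section{Codimensions of matrix algebras}

\subsection{Multilinear identities}

Let $M_n$ be the algebra of $n\times n$ matrices over a field of characteristic $0$. The multilinear polynomials in $k$ non-commuting variables form a space of dimension $k!$. Those that vanish on all $k$-tuples of matrices are the multilinear \emph{identities} of $M_n$, and the dimension of the quotient is the \emph{codimension} $c_k(M_n)$. It does not depend on the field, so we work over $\C$.

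For example, $c_k(M_1)=1$. The sequence $c_k(M_2)$ was computed by Procesi~\cite{p84}. Starting at $k=0$, it reads
\[1,\ 1,\ 2,\ 6,\ 23,\ 91,\ 346,\ldots\]
No such formula is known for any $n\geq3$.

\subsection{Traces and permutations}

Let $[m]:=\{1,\ldots,m\}$. For a partition $\lambda\vdash m$, let $\ell(\lambda)$ be its number of rows, $\chi^\lambda$ the irreducible character of $S_m$, $d_\lambda$ its degree, and $e_\lambda\in\C S_m$ the corresponding central idempotent. Set
\[P:=\sum_{\ell(\lambda)\leq n}e_\lambda\quad\text{and}\quad u_m=u_m(n):=\sum_{\ell(\lambda)\leq n}d_\lambda^2\,.\]
By Schensted's correspondence, $u_m$ counts the permutations of $[m]$ with no decreasing subsequence of length $n+1$. For $n=2$ and $m\geq 1$ these are the Catalan numbers $1,2,5,14,42,132,429,\ldots$

A permutation $\sigma\in S_m$ defines a function of $m$ matrices: the product of the traces $\tr(x_{i_1}\cdots x_{i_r})$ over its cycles $(i_1\cdots i_r)$. By the theorem of Procesi~\cite{p76} and Razmyslov~\cite{ra}, the linear combinations of permutations that give the zero function on $M_n$ are exactly the elements of $(1-P)\C S_m$. Thus $u_m$ is the dimension of the space of multilinear invariants of $m$ matrices. It is also the dimension of the space of matrix-valued multilinear \emph{trace polynomials} in $m-1$ matrices.

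A polynomial $f(x_1,\ldots,x_{m-1})$ is an identity if and only if $\tr(fx_m)=0$. The monomials of $f$ correspond in this way to the $m$-cycles, or \emph{long cycles}, of $S_m$. Therefore
\begin{equation}\label{E:span}
c_{m-1}(M_n)=\dim\operatorname{span}\{P\sigma\mid\sigma\in S_m\text{ a long cycle}\}\,.
\end{equation}
In particular,
\begin{equation}\label{E:trivial}
c_{m-1}(M_n)\leq\min\{(m-1)!,\ u_m(n)\}\,.
\end{equation}

\subsection{Asymptotics for all sizes}

Regev~\cite{re}, building on work of Formanek~\cite{f84}, proved that $c_{m-1}(M_n)\sim u_m(n)$ when $n$ is fixed and $m\to\infty$. The argument compares multiplicities of partitions with $n^2$ rows, using that polynomials alternating in $n^2$ variables absorb traces. It gives no information when $m<n^2$, and it leaves open the size of the codimensions when the degree and the matrices grow together. We show that~\eqref{E:trivial} is asymptotically an equality in every regime where $m/n^2$ stays away from $1/4$.

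\begin{theorem}\label{T:main}
Fix $0<\varepsilon<1/4$. The following hold as $m\to\infty$, uniformly in $n$.
\begin{enumerate}
\item[(a)] If $m\leq(\frac14-\varepsilon)n^2$, then $c_{m-1}(M_n)\sim(m-1)!$ and $u_m(n)\sim m!$.
\item[(b)] If $m\geq(\frac14+\varepsilon)n^2$, then $c_{m-1}(M_n)\sim u_m(n)$.
\end{enumerate}
\end{theorem}

Part (a) shows that the constant $1/4$ in part (b) cannot be lowered. It follows quickly from known estimates, as we see next. Part (b) occupies Sections~\ref{S:frame} and~\ref{S:poisson}.

\subsection{The growth of the numbers $u_m$}\label{S:growth}

Let $L_m$ be the length of the longest decreasing subsequence of a uniform random permutation of $[m]$, so that $u_m=m!\Pr(L_m\leq n)$. We use two large deviation estimates. For $x>2$,
\begin{equation}\label{E:upper}
\limsup_{m\to\infty}\ m^{-1/2}\log\Pr(L_m\geq x\sqrt m)<0\,;
\end{equation}
see~\cite{se,dz}. For $0<x<2$, Deuschel and Zeitouni~\cite{dz}, continuing work of Logan and Shepp~\cite{ls}, proved that
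\begin{equation}\label{E:lower}
\lim_{m\to\infty}\ m^{-1}\log\Pr(L_m<x\sqrt m)=-2H(x)\,,
\end{equation}
where
\[H(x):=-\frac12+\frac{x^2}8+\log\frac x2-\Bigl(1+\frac{x^2}4\Bigr)\log\frac{2x^2}{4+x^2}\,.\]

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
By~\eqref{E:upper} with $x=(\frac14-\varepsilon)^{-1/2}$, we have $m!-u_m=o((m-1)!)$. Multiplication by $P$ has a kernel of dimension $m!-u_m$, so the result follows from~\eqref{E:span}.
\end{proof}

To prove part (b) we may pass to subsequences. Call a sequence of pairs $(m,n)$ \emph{admissible} if
\[m\to\infty\quad\text{and}\quad m/n^2\to\gamma\in(\tfrac14,\infty]\,.\]
From now on all limits are taken along an admissible sequence, and we set
\[q:=\frac{16\gamma}{(4\gamma+1)^2}\in[0,1)\,,\]
with $q=0$ if $\gamma=\infty$. Changing $m$ by $o(m)$ gives another admissible sequence with the same $q$.

Let $s_\lambda$, for $\ell(\lambda)\leq n$, be the irreducible polynomial characters of the unitary group $U(n)$. They are orthonormal for Haar measure, and $(\tr U)^m=\sum_\lambda d_\lambda s_\lambda(U)$ by Schur-Weyl duality. This gives the formula of Rains~\cite{rn},
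\begin{equation}\label{E:haar}
u_m=\int_{U(n)}|\tr U|^{2m}\,dU\,.
\end{equation}
Hence $u_{m+1}/u_m$ is non-decreasing in $m$ and at most $n^2$.

\begin{lemma}\label{L:ratio}
We have $u_{m+1}/(m\,u_m)\to q$.
\end{lemma}

\begin{proof}
If $\gamma=\infty$, use the bound $n^2$. Suppose $\gamma<\infty$. The sequence $a_k:=\log(u_k/n^{2k})$ is convex in $k$. By~\eqref{E:lower}, the continuity of $H$ and Stirling's formula, $k/n^2\to t\in(\frac14,\infty)$ implies
\[a_k/n^2\to G(t):=t\log t-t-2tH(t^{-1/2})\,.\]
By convexity, $a_{m+1}-a_m$ lies between the slopes of the chords from $m$ to $m\pm\lfloor hn^2\rfloor$. Taking limits and then letting $h\to0$, we get $a_{m+1}-a_m\to G'(\gamma)$. With $x=\gamma^{-1/2}$,
\[G'(\gamma)=\log\gamma-2H(x)+xH'(x)=\log\gamma+2\log\frac{4x}{4+x^2}=\log(\gamma q)\,.\qedhere\]
\end{proof}

\section{The frame operator of long cycles}\label{S:frame}

In this section we write the codimension as the rank of a positive operator. We then approximate this operator by one that involves only short cycles.

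\subsection{Compressions}

View the elements of $\C S_m$ as functions on $S_m$, with the inner product for which the permutations are orthonormal. Multiplication by $P$ in the group algebra is the orthogonal projection onto
\[\calH:=P\,\C S_m\,,\qquad\dim\calH=u_m\,.\]
Its matrix entries are the real numbers $P(\sigma\rho^{-1})$, and
\[P(\mathrm{id})=\sum_{\pi\in S_m}P(\pi)^2=u_m/m!\,.\]
Thus
\[\nu(\pi):=m!\,P(\pi)^2/u_m\]
is a conjugation-invariant probability measure on $S_m$. In expectations, $\pi$ has law $\nu$, while $\sigma$ is uniform and independent of $\pi$.

For an operator $A$ on $\calH$, let $\tau(A):=\tr(A)/u_m$ and $\|A\|_p:=\tau(|A|^p)^{1/p}$. For a real function $\varphi$ on $S_m$, let $T(\varphi)$ be the self-adjoint operator on $\calH$ that multiplies pointwise by $\varphi$ and then projects back to $\calH$.

\begin{lemma}\label{L:compress}
For real functions $\varphi,\psi$ and $p\geq1$,
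\[\tau(T(\varphi))=\E\,\varphi(\sigma)\,,\qquad\|T(\varphi)\|_p^p\leq\E\,|\varphi(\sigma)|^p\,,\]
\[\tau\bigl(T(\varphi)T(\psi)\bigr)=\E\,\varphi(\pi\sigma)\psi(\sigma)\,.\]
\end{lemma}

\begin{proof}
The trace of $T(\varphi)$ is $P(\mathrm{id})\sum_\sigma\varphi(\sigma)$. The trace of $T(\varphi)T(\psi)$ is $\sum_{\rho,\sigma}\varphi(\rho)\psi(\sigma)P(\rho\sigma^{-1})^2$. This gives the two equalities. For a unit vector $v\in\calH$, Jensen's inequality gives
\[|\langle T(\varphi)v,v\rangle|^p\leq\langle T(|\varphi|^p)v,v\rangle\,.\]
Sum this over an orthonormal basis of eigenvectors of $T(\varphi)$.
\end{proof}

Let $\mathbf 1_{\mathrm{long}}$ be the indicator function of the long cycles. The \emph{frame operator} is
\[B:=T(m\,\mathbf 1_{\mathrm{long}})\,.\]
It is positive semidefinite, $\tau(B)=1$, and by~\eqref{E:span}
\begin{equation}\label{E:rank}
\operatorname{rank}B=c_{m-1}(M_n)\,.
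\end{equation}

\subsection{A random permutation with many fixed points}

Let $(m)_j:=m(m-1)\cdots(m-j+1)$. Let $Q_{m,j}\in\C S_{m-j}$ be the restriction of the function $P$ to the subgroup $S_{m-j}$. Let $d_{\lambda/\mu}$ be the number of standard tableaux of shape $\lambda/\mu$. By the branching rule,
\[Q_{m,j}=\frac1{m!}\sum_\mu w(\mu)\chi^\mu=\sum_\mu q_j(\mu)\,e_\mu\,,\]
where $\mu\vdash m-j$ has at most $n$ rows, and
\[w(\mu):=\sum_{\lambda\vdash m,\ \ell(\lambda)\leq n}d_\lambda d_{\lambda/\mu}\,,\qquad q_j(\mu):=\frac{w(\mu)}{(m)_j\,d_\mu}\,.\]
Note that $\sum_\mu d_\mu w(\mu)=u_m$. Moreover, $w(\mu)$ is the inner product of $(\tr U)^m\,\overline{(\tr U)}^{\,j}$ with $s_\mu$ in $L^2(U(n))$. The Cauchy-Schwarz inequality, Bessel's inequality and~\eqref{E:haar} now give
\begin{equation}\label{E:bessel}
\frac{u_m^2}{u_{m-j}}\leq\sum_\mu w(\mu)^2\leq u_{m+j}\,.
\end{equation}

\begin{lemma}\label{L:scalar}
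If $q>0$ and $j$ is fixed, then
\[\frac1{u_{m-j}}\sum_\mu d_\mu^2\,\bigl(q_j(\mu)-q^j\bigr)^2\to0\,.\]
\end{lemma}

\begin{proof}
For the weights $d_\mu^2/u_{m-j}$, the mean of $q_j(\mu)$ is $u_m/((m)_ju_{m-j})$. By~\eqref{E:bessel}, its second moment is at most $u_{m+j}/((m)_j^2u_{m-j})$. These quantities tend to $q^j$ and $q^{2j}$ by Lemma~\ref{L:ratio}.
\end{proof}

Let $\fix(\pi)$ be the number of fixed points of $\pi$.

\begin{lemma}\label{L:pi}
The measure $\nu$ has the following properties.
\begin{enumerate}
\item[(a)] $\fix(\pi)/m\to q$ in probability.
\item[(b)] If $q<\theta<1$, then $\Pr(\fix(\pi)\geq\theta m)=o(1/m)$.
\item[(c)] $\E\sgn(\pi)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation invariance and the orthogonality of characters,
\[\E\,\frac{(\fix(\pi))_j}{(m)_j}=\nu(S_{m-j})=\frac{\sum_\mu w(\mu)^2}{(m)_j\,u_m}\,.\]
By~\eqref{E:bessel}, this lies between $u_m/((m)_ju_{m-j})$ and $u_{m+j}/((m)_ju_m)$. For fixed $j$ both bounds tend to $q^j$. The cases $j=1,2$ give (a).

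For (b), take $j=\lfloor\sqrt m\rfloor$. The upper bound is at most
\[\Bigl(\frac{u_{m+j}}{(m-j)\,u_{m+j-1}}\Bigr)^j=(q+o(1))^j\,.\]
On the event in (b) we have $(\fix(\pi))_j/(m)_j\geq(\theta-j/m)^j$. By Markov's inequality, the probability of this event is exponentially small in $\sqrt m$.

For (c), let $b_m$ be the sum of $d_\lambda^2$ over the partitions $\lambda\vdash m$ that fit in the $n\times n$ square. Pointwise multiplication by the sign sends $e_\lambda$ to $e_{\lambda'}$, where $\lambda'$ is the conjugate partition. Hence
\[\E\sgn(\pi)=b_m/u_m=:f_m\,.\]
If $q=0$, then eventually $m>n^2$ and $f_m=0$.

Suppose $q>0$, and let $\mu\vdash m-1$ fit in the square. The degrees of the partitions obtained by adding a box to $\mu$ sum to $md_\mu$. Those with at most $n$ rows contribute $md_\mu q_1(\mu)$, and those with at most $n$ columns contribute $md_\mu q_1(\mu')$. Each of these partitions has at least one of the two properties. Summing over the $\mu$ in the square, we obtain
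\[b_m=m\sum_\mu d_\mu^2\,\bigl(q_1(\mu)+q_1(\mu')-1\bigr)=m\sum_\mu d_\mu^2\,\bigl(2q_1(\mu)-1\bigr)\,.\]
Divide by $mu_{m-1}$. Lemmas~\ref{L:ratio} and~\ref{L:scalar} give
\[qf_m=(2q-1)f_{m-1}+o(1)\,.\]
Recall that $0\leq f_m\leq1$. If $q\leq1/2$, it follows that $f_m\to0$. Otherwise, iteration gives $\limsup f_m\leq(2-1/q)^j$ for every $j$, and $0<2-1/q<1$.
\end{proof}

\subsection{Expansion in hook characters}

Let $W$ be the standard representation of $S_m$, of dimension $m-1$. Let $\chi_k$ be the character of $\bigwedge^kW$. For $0\leq k<m$ this is the irreducible character of the hook $(m-k,1^k)$, of degree $\binom{m-1}k$. If $X_\ell(\sigma)$ denotes the number of cycles of $\sigma$ of length $\ell$, then
\begin{equation}\label{E:hooks}
\sum_{k\geq0}(-1)^k\chi_k(\sigma)\,x^k=\det{}_W(1-x\sigma)=\frac1{1-x}\prod_{\ell\geq1}(1-x^\ell)^{X_\ell(\sigma)}\,.
\end{equation}
At $x=1$ this polynomial takes the value $m\,\mathbf 1_{\mathrm{long}}(\sigma)$. Thus $B$ is the sum of the operators $(-1)^kT(\chi_k)$. Consider the partial sums
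\[B_K:=\sum_{k=0}^K(-1)^kT(\chi_k)\,.\]

\begin{prop}\label{P:tail}
For fixed $K$, we have $\|B-B_K\|_2^2\to q^{K+1}/(1-q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:compress} and the orthogonality relations, the operators $T(\chi_k)$ are mutually orthogonal for the trace form, and
\[\|T(\chi_k)\|_2^2=\E\,\chi_k(\pi)\Big/\binom{m-1}k\,.\]
For fixed $k$, formula~\eqref{E:hooks} gives $\chi_k(\pi)=\binom{\fix(\pi)}k+O(m^{k-1})$, uniformly in $\pi$. Hence $\|T(\chi_k)\|_2^2\to q^k$ by Lemma~\ref{L:pi}(a). It remains to show that $\|B\|_2^2\to1/(1-q)$.

We have $\|B\|_2^2=\E\,\Phi(\pi)$, where
\[\Phi(\pi):=\sum_{k=0}^{m-1}\chi_k(\pi)\Big/\binom{m-1}k\,.\]
This sum is familiar from the enumeration of factorizations into two long cycles, and we evaluate it by the integral of Boccara~\cite{bo}; see also~\cite{st}. Since $\binom{m-1}k^{-1}=m\int_0^1t^k(1-t)^{m-1-k}dt$,
\begin{align*}
\Phi(\pi)&=m\int_0^1\det{}_W(1-t+t\pi)\,dt\\
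&=(1+\sgn\pi)\,m\int_0^{1/2}\prod_{\ell\geq2}\bigl((1-t)^\ell-(-t)^\ell\bigr)^{X_\ell(\pi)}\,dt\,.
\end{align*}
For the second equality, note that the substitution $t\mapsto1-t$ multiplies the integrand by $\sgn\pi$.

Let $s:=m-\fix(\pi)$. For $\ell\geq2$ and $0\leq t\leq1/2$,
\[0\leq(1-t)^\ell-(-t)^\ell\leq\bigl((1-t)^2+t^2\bigr)^{\ell/2}\leq e^{-\ell t/2}\,.\]
So the product is at most $e^{-st/2}$, and in particular $0\leq\Phi\leq m$. At $t=v/s$, with $v$ fixed and $s\to\infty$, the product equals $(1-t)^s(1+O(st^2))$ and tends to $e^{-v}$. By dominated convergence,
\[\Phi(\pi)=(1+\sgn\pi)\,\frac ms\,(1+o(1))\qquad\text{as }s\to\infty,\]
uniformly in $\pi$.

Choose $\theta\in(q,1)$. By Lemma~\ref{L:pi}(b), the event $\fix(\pi)\geq\theta m$ contributes $o(1)$ to $\E\,\Phi(\pi)$. Outside this event $m/s$ is bounded. Parts (a) and (c) of the same lemma then give $\E\,\Phi(\pi)\to1/(1-q)$.
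\end{proof}

\begin{rem}\label{R:second}
The Cauchy-Schwarz inequality gives
\[\frac{c_{m-1}(M_n)}{u_m}\geq\frac{\tau(B)^2}{\tau(B^2)}\to1-q\,.\]
This proves Theorem~\ref{T:main}(b) along sequences with $\gamma=\infty$. For finite $\gamma$ the bound is not enough: at $\gamma=1/2$, for instance, it equals $1/9$. The eigenvalues of $B$ are then spread out, and we need their whole distribution.
\end{rem}

\section{Short cycles and Poisson variables}\label{S:poisson}

Throughout this section $\gamma<\infty$, so that $0<q<1$.

\subsection{Adjoining cycles}

For a finite set $I$, define $P_I\in\C S_I$ and $\calH_I:=P_I\C S_I$ as we did for $I=[m]$, with the same $n$. If $J\subseteq I$, the branching rule gives $P_IP_J=P_I$.

A \emph{pattern} in $I$ is a permutation $a$ of a subset $A\subseteq I$, called its \emph{domain}. We write $\sigma\supseteq a$ if $\sigma$ agrees with $a$ on $A$, that is, if every cycle of $a$ is a cycle of $\sigma$. Define
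\[\iota_a:\calH_{I\setminus A}\to\calH_I\,,\qquad g\mapsto P_I\,g\,a\,.\]
For instance, if $a=(2)(3\,5)$, then $\iota_a$ multiplies an invariant by $\tr(x_2)\tr(x_3x_5)$. The ambient set $I$ will be clear from the context.

\begin{lemma}\label{L:iota}
If $a$ and $b$ have disjoint domains, then $\iota_a\iota_b=\iota_{a\cup b}$. Moreover, $\iota_a\iota_a^*=T(\mathbf 1_{\sigma\supseteq a})$, and $\iota_a^*\iota_a$ is multiplication by $Q_{|I|,|A|}$ in the group algebra.
\end{lemma}

\begin{proof}
The first assertion follows from $P_IP_J=P_I$. By the same identity, for $h\in\calH_I$ the function $\rho\mapsto h(\rho a)$ on $S_{I\setminus A}$ is orthogonal to the kernel of $P_{I\setminus A}$. It therefore lies in $\calH_{I\setminus A}$ and equals $\iota_a^*h$. This gives the formula for $\iota_a\iota_a^*$. Finally, for $\rho\in S_{I\setminus A}$,
\[(\iota_a^*\iota_ag)(\rho)=(P_Iga)(\rho a)=(P_Ig)(\rho)=(Q_{|I|,|A|}\,g)(\rho)\,.\qedhere\]
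\end{proof}

\subsection{The product formula}

A \emph{type} is a sequence $\alpha=(\alpha_1,\alpha_2,\ldots)$ of non-negative integers, almost all zero. Its size is $|\alpha|:=\sum_\ell\ell\alpha_\ell$. A pattern has type $\alpha$ if it has $\alpha_\ell$ cycles of length $\ell$ for each $\ell$. The polynomials
\[\binom z\alpha:=\prod_\ell\binom{z_\ell}{\alpha_\ell}\]
form a basis of $\C[z_1,z_2,\ldots]$, and
\begin{equation}\label{E:binom}
\binom z\alpha\binom z\beta=\sum_{\eta\leq\alpha,\beta}N_\eta\binom z{\alpha+\beta-\eta}\,,
\end{equation}
where
\[N_\eta:=\prod_\ell\frac{(\alpha_\ell+\beta_\ell-\eta_\ell)!}{(\alpha_\ell-\eta_\ell)!\,(\beta_\ell-\eta_\ell)!\,\eta_\ell!}\,.\]

Let $X_\alpha(\sigma):=\prod_\ell\binom{X_\ell(\sigma)}{\alpha_\ell}$ be the number of patterns of type $\alpha$ contained in $\sigma$. Set
\[T_\alpha:=T(X_\alpha)=\sum_{a\text{ of type }\alpha}\iota_a\iota_a^*\,.\]
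For $m\geq|\alpha|$,
\begin{equation}\label{E:mean}
\tau(T_\alpha)=\E\,X_\alpha(\sigma)=\prod_\ell\frac1{\ell^{\alpha_\ell}\,\alpha_\ell!}\,.
\end{equation}
By~\eqref{E:binom}, all moments of $X_\alpha(\sigma)$ are bounded as $m\to\infty$. Hence, by Lemma~\ref{L:compress}, $\|T_\alpha\|_p$ is bounded for each $p<\infty$.

The functions $X_\alpha$ multiply according to~\eqref{E:binom}. Their compressions obey the same rule in the limit, except that each point used twice carries a factor $q$.

\begin{prop}\label{P:product}
For fixed types $\alpha,\beta$ and every $1\leq p<\infty$,
\[\Bigl\|\,T_\alpha T_\beta-\sum_{\eta\leq\alpha,\beta}q^{|\eta|}N_\eta\,T_{\alpha+\beta-\eta}\Bigr\|_p\to0\,.\]
\end{prop}

\begin{proof}
Let $a$ and $b$ run over the patterns in $[m]$ of types $\alpha$ and $\beta$. Denote their domains by $A$ and $A'$, and put $C:=A\cap A'$ and $r:=|A\cup A'|$. Say that $a$ and $b$ are \emph{compatible} if they agree on $C$. In this case $C$ is a union of common cycles. We then let $a_0$ and $b_0$ be the patterns formed by the remaining cycles of $a$ and of $b$.

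Define $W_{ab}:\calH_{[m]\setminus A'}\to\calH_{[m]\setminus A}$ by
\[W_{ab}:=\begin{cases}q^{|C|}\,\iota_{b_0}\iota_{a_0}^*&\text{if $a$ and $b$ are compatible,}\\ 0&\text{otherwise.}\end{cases}\]
The composite passes through $\calH_{[m]\setminus(A\cup A')}$. For a compatible pair, Lemma~\ref{L:iota} gives $\iota_aW_{ab}\iota_b^*=q^{|C|}\iota_{a\cup b}\iota_{a\cup b}^*$. Therefore
\begin{equation}\label{E:model}
\sum_{a,b}\iota_aW_{ab}\iota_b^*=\sum_\eta q^{|\eta|}N_\eta\,T_{\alpha+\beta-\eta}\,.
\end{equation}
Let $\kappa$ be the normalized trace of this operator. By~\eqref{E:mean} it is independent of $m$ for large $m$, and by Lemma~\ref{L:compress}
\[\kappa=\sum_{a,b\text{ compatible}}\frac{q^{|C|}}{(m)_r}\,.\]

Put $R_{ab}:=\iota_a^*\iota_b-W_{ab}$, and let $\|\cdot\|_{\HS}$ be the Hilbert-Schmidt norm, without normalization. We claim that
\begin{equation}\label{E:wick}
\sum_{a,b}\|R_{ab}\|_{\HS}^2=o(u_m)\,.
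\end{equation}
On expanding the squares, it suffices to show that each of the three sums below equals $(\kappa+o(1))u_m$.

\emph{The cross term.} By~\eqref{E:model},
\[\sum_{a,b}\tr(\iota_b^*\iota_aW_{ab})=\kappa u_m\,.\]

\emph{The sum of the $\|W_{ab}\|_{\HS}^2$.} For a compatible pair,
\[\|W_{ab}\|_{\HS}^2=q^{2|C|}\tr\bigl(\iota_{b_0}^*\iota_{b_0}\,\iota_{a_0}^*\iota_{a_0}\bigr)\,,\]
a trace on a space of dimension $u_{m-r}$. The domains of $a_0$ and $b_0$ have $r-|C|$ points altogether. By Lemmas~\ref{L:iota} and~\ref{L:scalar}, this trace is $(q^{r-|C|}+o(1))u_{m-r}$. By Lemma~\ref{L:ratio}, $q^ru_{m-r}\sim u_m/(m)_r$. Hence
\[\|W_{ab}\|_{\HS}^2\sim q^{|C|}u_m/(m)_r\,,\]
uniformly in the pair, as required.

\emph{The sum of the $\|\iota_a^*\iota_b\|_{\HS}^2$.} By Lemma~\ref{L:compress}, this sum is
\[\tr(T_\alpha T_\beta)=u_m\sum_{a,b}\Pr(\pi\sigma\supseteq a,\ \sigma\supseteq b)\,.\]
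Condition on $\pi$. The event prescribes $\sigma=\pi^{-1}a$ on $A$ and $\sigma=b$ on $A'$. Its probability is $1/(m)_r$ if these prescriptions define an injective map on $A\cup A'$, and $0$ otherwise.

The pairs $(a,b)$ fall into boundedly many orbits under relabeling by $S_m$, and an orbit has at most $(m)_r$ elements. Choose a pair uniformly in one orbit. With probability $1-O(1/m)$, the permutation $\pi$ sends no point of $A\cup A'$ to a different point of $A\cup A'$. Assume this is the case.

The prescriptions agree at $i\in C$ exactly when $\pi(b(i))=a(i)$, that is, when $a(i)=b(i)$ and this point is fixed by $\pi$. So they agree on $C$ exactly when $a$ and $b$ are compatible and $\pi$ fixes $C$ pointwise. The resulting map is then injective, since a collision would make $\pi$ send a point of $A'$ into $A\setminus A'$.

The probability that $\pi$ fixes the random set $C$ pointwise is $(\fix(\pi)/m)^{|C|}+O(1/m)$. Averaging over $\pi$, we find
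\[\tau(T_\alpha T_\beta)=\sum_{a,b\text{ compatible}}\frac{\E\,(\fix(\pi)/m)^{|C|}}{(m)_r}+O(1/m)\,.\]
This tends to $\kappa$ by Lemma~\ref{L:pi}(a), and~\eqref{E:wick} is proved.

Now let $\mathbf I_\alpha$ be the block row with entries $\iota_a$, define $\mathbf I_\beta$ likewise, and let $\mathbf R$ be the block matrix $(R_{ab})$. The operator in the statement is $D:=\mathbf I_\alpha\mathbf R\,\mathbf I_\beta^*$. Since $\mathbf I_\alpha\mathbf I_\alpha^*=T_\alpha$, H\"older's inequality for Schatten norms with exponents $4,2,4$ gives
\[\tr|D|\leq(\tr T_\alpha^2)^{1/4}\,\|\mathbf R\|_{\HS}\,(\tr T_\beta^2)^{1/4}=o(u_m)\,.\]
Thus $\|D\|_1\to0$. On the other hand, $D$ is a fixed polynomial in operators $T_\eta$, so $\|D\|_{2p}$ is bounded. Interpolation yields $\|D\|_p\to0$.
\end{proof}

\subsection{Polynomials in Poisson variables}

Let $Z=(Z_1,Z_2,\ldots)$ be a sequence of independent Poisson variables, with
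\[\E\,Z_\ell=\frac1{\ell\,q^\ell}\,.\]
Consider the linear map
\[\Theta:\C[z_1,z_2,\ldots]\to\operatorname{End}(\calH)\,,\qquad\binom z\alpha\mapsto q^{-|\alpha|}\,T_\alpha\,.\]
It preserves the unit and turns complex conjugation into the adjoint. Let $f$ and $g$ be fixed polynomials. Comparing Proposition~\ref{P:product} with~\eqref{E:binom}, and~\eqref{E:mean} with the binomial moments of $Z$, we get
\begin{equation}\label{E:morphism}
\|\Theta(f)\Theta(g)-\Theta(fg)\|_2\to0\quad\text{and}\quad\tau(\Theta(f))\to\E\,f(Z)\,.
\end{equation}
In particular, $\|\Theta(f)\|_2^2\to\E\,|f(Z)|^2$.

The law of $f(Z)$ need not be determined by its moments, so we work with resolvents.

\begin{lemma}\label{L:resolvent}
If $f$ is a real polynomial and $\zeta\in\C\setminus\mathbb R$, then
\[\tau\bigl((\Theta(f)-\zeta)^{-1}\bigr)\to\E\,(f(Z)-\zeta)^{-1}\,.\]
\end{lemma}

\begin{proof}
The polynomial $f$ involves finitely many of the $Z_\ell$. Their joint law has all exponential moments, so polynomials are dense in the corresponding space $L^4$. Given $\delta>0$, we may therefore approximate the bounded function $(f-\zeta)^{-1}$ by a polynomial $g$ such that
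\[\E\,|(f(Z)-\zeta)g(Z)-1|^2<\delta^2\,.\]
By~\eqref{E:morphism}, eventually $\|(\Theta(f)-\zeta)\Theta(g)-1\|_2<\delta$.

The resolvent has operator norm at most $1/|\operatorname{Im}\zeta|$. Hence its normalized trace is within $\delta/|\operatorname{Im}\zeta|$ of $\tau(\Theta(g))$. In the same way, $\E\,(f(Z)-\zeta)^{-1}$ is within $\delta/|\operatorname{Im}\zeta|$ of $\E\,g(Z)$. Since $\tau(\Theta(g))\to\E\,g(Z)$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The limiting spectrum}

\begin{theorem}\label{T:law}
Suppose $m\to\infty$ and $m/n^2\to\gamma\in(\frac14,\infty)$. The empirical distribution of the eigenvalues of $B$ converges weakly to the law of
\[Y:=\prod_{\ell\geq1}e^{1/\ell}\,(1-q^\ell)^{Z_\ell}\,.\]
This product converges almost surely and in $L^2$, and $Y>0$ almost surely.
\end{theorem}

\begin{proof}
Define real polynomials $y_k$ by the formal identity
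\[\sum_{k\geq0}y_k(z)\,x^k=\frac1{1-x}\prod_{\ell\geq1}(1-q^\ell x^\ell)^{z_\ell}=\prod_{\ell\geq1}e^{x^\ell/\ell}(1-q^\ell x^\ell)^{z_\ell}\,.\]
Expanding by the binomial theorem and comparing with~\eqref{E:hooks}, we see that $\Theta(y_k)=(-1)^kT(\chi_k)$. Thus
\begin{equation}\label{E:BK}
B_K=\Theta(y_0+\cdots+y_K)\,.
\end{equation}

For $x\in\C$, let $F_\ell(x):=e^{x^\ell/\ell}(1-q^\ell x^\ell)^{Z_\ell}$. These variables are independent, and the generating function of the Poisson law gives
\[\E\,F_\ell(x)=1\,,\qquad\E\,|F_\ell(x)|^2=\exp\bigl((q|x|^2)^\ell/\ell\bigr)\,.\]
The partial products $F_1(x)\cdots F_J(x)$ form a martingale. For $|x|<q^{-1/2}$, their squared $L^2$ norms increase to $1/(1-q|x|^2)$, uniformly on compact subsets of this disc. So the products converge almost surely for each such $x$, and they converge in $L^2$ uniformly on compact subsets.

Each partial product is an entire function of $x$ with values in $L^2$. For $J\geq k$ its coefficient of $x^k$ is $y_k(Z)$. The limit is therefore analytic in the disc, with these Taylor coefficients. The disc contains $x=1$, so
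\begin{equation}\label{E:Y}
Y=\sum_{k\geq0}y_k(Z)\quad\text{in }L^2\,.
\end{equation}

Let $\zeta\in\C\setminus\mathbb R$. The resolvent identity gives
\[\bigl|\tau\bigl((B-\zeta)^{-1}\bigr)-\tau\bigl((B_K-\zeta)^{-1}\bigr)\bigr|\leq\frac{\|B-B_K\|_2}{|\operatorname{Im}\zeta|^2}\,.\]
Let first $m\to\infty$ and then $K\to\infty$. By Proposition~\ref{P:tail}, Lemma~\ref{L:resolvent}, \eqref{E:BK} and~\eqref{E:Y},
\[\tau\bigl((B-\zeta)^{-1}\bigr)\to\E\,(Y-\zeta)^{-1}\,.\]
Convergence of these Stieltjes transforms implies weak convergence.

Finally, the factors $F_\ell(1)$ are independent and strictly positive, so $\{Y=0\}$ is a tail event. Since $\E\,Y=1$, Kolmogorov's zero-one law gives $\Pr(Y=0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
It suffices to show that $c_{m-1}(M_n)/u_m\to1$ along every admissible sequence. For $\gamma=\infty$ this is Remark~\ref{R:second}. For $\gamma<\infty$, apply Theorem~\ref{T:law} to the closed set $\{0\}$:
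\[\limsup\frac{\dim\ker B}{u_m}\leq\Pr(Y=0)=0\,.\]
The result follows from~\eqref{E:rank}.
\end{proof}

Combining Theorem~\ref{T:main} with Lemma~\ref{L:ratio}, we obtain the rate at which the codimensions grow on each side of the threshold.

\begin{cor}
Suppose $n\to\infty$ and $m/n^2\to\gamma\in(0,\infty)$. Then
\[\frac{c_m(M_n)}{c_{m-1}(M_n)}\sim\begin{cases}m&\text{if }\gamma<1/4,\\[4pt] \Bigl(\dfrac{4mn}{4m+n^2}\Bigr)^2&\text{if }\gamma>1/4.\end{cases}\]
\end{cor}

\begin{rem}
Theorem~\ref{T:main} does not cover the window $m=(\frac14+o(1))n^2$. There $q$ degenerates to $1$, and the truncation of Proposition~\ref{P:tail} is no longer available. We do not know whether~\eqref{E:trivial} is asymptotically an equality throughout this window.
\end{rem}

\end{document}
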